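\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\TM}{\tilde TM}
\newcommand{\vd}{\dot\partial}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Finsler manifolds of constant holomorphic curvature]
{The Rigidity of Complex Finsler Manifolds\\ of Constant Holomorphic Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
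\subjclass[2020]{Primary 53C60, 32F45; Secondary 53C24, 53C26}
\keywords{Complex Finsler metrics, Kobayashi metrics, E-manifolds, ball quotients}

\begin{document}

\begin{abstract}
An E-manifold is a strongly pseudoconvex complex Finsler manifold in which every
direction is tangent to a totally geodesic complex curve of a fixed constant
curvature. We prove that a complete E-manifold is the Fubini--Study projective
space if the curvature is positive, is covered by a complex Minkowski space if the
curvature is zero, and is a quotient of the complex hyperbolic ball if the
curvature is negative and the volume is finite. No convexity and no
K\"ahler--Finsler condition is assumed.

For non-zero curvature, and for all compact manifolds, it is enough that the metric
be weakly K\"ahler with constant holomorphic curvature. In particular, the ball is
the only Lempert manifold with a quotient of finite volume.
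\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Finsler analogues of the complex space forms.
Our aim is to classify the complete ones of non-negative curvature and the
complete ones of negative curvature and finite volume.

All manifolds are connected and of complex dimension $n\ge2$. All complex Finsler
metrics $F$ are smooth off the zero section and strongly pseudoconvex, but they
need not be convex. We call $F$ \emph{complete} if its length distance is complete.

\begin{definition}[\cite{Sp}]
A complex Finsler manifold $(M,F)$ is an \emph{E-manifold} if there is $c\in\R$ such
that every tangent vector is tangent to a totally geodesic complex curve of
Gaussian curvature $2c$.
\end{definition}

By Lempert's work \cite{Le}, a smoothly bounded strongly convex domain with its
Kobayashi metric is a complete E-manifold with $c=-2$. More generally, a
\emph{Lempert manifold} \cite{Sp} is a complex manifold whose Kobayashi metric makes
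it a complete E-manifold with $c=-2$, and whose exponential maps are
diffeomorphisms. Spiro obtained the following from his structure equations.

\begin{theorem}[{\cite[Theorems 6.7 and 6.9]{Sp}}]\label{spiro}
$(M,F)$ is an E-manifold if and only if it is geodetically torsion-free and
satisfies the curvature equation \eqref{E} below. If moreover $c>0$ and certain
first derivatives of the torsion vanish, then $F$ comes from a K\"ahler metric, so
that $M=\C P^n$ when $M$ is complete and simply connected.
\end{theorem}

\emph{Geodetically torsion-free} is a synonym of \emph{weakly K\"ahler} \cite{AP}.
Equation \eqref{E} says that the holomorphic curvature $K_F$ equals $2c$ and that
the curvature has an additional symmetry. In \cite{Sp} this symmetry is part of
the definition of constant curvature; here it is not.

More is known for \emph{K\"ahler--Finsler} metrics, whose whole horizontal torsion
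vanishes. Abate and Patrizio \cite{AP1} classified such E-manifolds when $c\ge0$.
Li, Li and Qiu \cite{LLQ} showed that they are Hermitian whenever $c\neq0$. Ge and
Zhou \cite{GZ} proved that all K\"ahler--Finsler metrics are Berwald, and obtained
uniformization theorems for them. However, this class misses the motivating
examples: the Kobayashi metric of a strongly convex domain is K\"ahler--Finsler
only if the domain is biholomorphic to the ball \cite{LLQ}. So one is led to ask:

\smallskip
\emph{Which complete E-manifolds exist for $c\ge0$, and which of the many examples
with $c<0$ have a quotient of finite volume?}
\smallskip

By the \emph{volume} of $(M,F)$ we mean the total mass of the Liouville measure of
the unit tangent bundle (\S2.1). For convex $F$ this is a constant multiple of the
Holmes--Thompson volume. Our answer is the following.

\begin{theorem}\label{main}
Let $(M,F)$ be complete and geodetically torsion-free, with $K_F\equiv2c$.
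\begin{enumerate}
\item If $c>0$, then $(M,F)$ is $\C P^n$ with a Fubini--Study metric.
\item If $c=0$, and $M$ is an E-manifold or is compact, then the universal cover of
$(M,F)$ is a complex Minkowski space, that is, $\C^n$ with a translation invariant
metric.
\item If $c<0$ and the volume is finite, then $F$ comes from a K\"ahler metric, and
the universal cover of $(M,F)$ is the unit ball $B^n$ with a multiple of its
Kobayashi metric.
\end{enumerate}
All identifications are biholomorphic isometries.
\end{theorem}

\begin{corollary}\label{compact}
A compact weakly K\"ahler Finsler manifold of constant holomorphic curvature is
the Fubini--Study $\C P^n$, a quotient of a complex Minkowski space, or a quotient
of the complex hyperbolic ball.
\end{corollary}

\begin{corollary}\label{lempert}
A Lempert manifold which covers a complex manifold of finite volume for the
Kobayashi metric, for instance a compact one, is biholomorphic to $B^n$.
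\end{corollary}

Strongly convex domains show that (3) is false without the assumption on the
volume. The Kobayashi metric of a product of two compact hyperbolic curves shows
that regularity of $F$ is needed as well. We leave one point open: whether (2)
holds for non-compact $M$ without the symmetry in \eqref{E}. The symmetry is
automatic if $F$ is convex or real analytic (Lemma \ref{symmetry}).

The paper is arranged as follows. In \S2 we derive the structure equations along
the complex geodesics, and in \S3 we prove (1) and (2). The rest is devoted to (3),
which is the main part. In \S4 we show that the set of strongly convex directions
carries a hypersymplectic metric. The finiteness of the volume forces its
curvature to be parallel in a transversal sense. This yields a holomorphic cubic
form and a Ricci bound on each projectivized tangent space. In \S5 we show that,
under such a bound, strong convexity cannot be lost along a divisor of the dual
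projective space. The proof is completed in \S6.

Finally, some remarks on related work and on the ideas we borrow. The compact case
of (3) is a complex counterpart of Akbar-Zadeh's theorem on constant negative flag
curvature \cite{AZ}. Corollary \ref{lempert} is close in spirit to the theorems of
Frankel \cite{Fr} and Zimmer \cite{Zi} on bounded domains, but it involves neither
an embedding nor a boundary. The identity that we integrate to get (1) occurs in
the proof of \cite[Theorem 6.9]{Sp}. Lemma \ref{fixed} is a version of the theorem
of the fixed part, which Filip \cite{Fi} proved in Teichm\"uller dynamics. The plan
of showing that flow invariant tensors are parallel comes from the rigidity theory
of Anosov flows \cite{BFL}. For hypersymplectic structures see \cite{Hi}. Our cubic
form is modelled on that of special K\"ahler geometry \cite{Fre}.

\section{Preliminaries}

\subsection{Notation and basic definitions}
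Put $m=n-1$. Greek indices run from $0$ to $m$, and $j$ runs from $1$ to $m$. Let
$(z,v)$ be the usual coordinates on $\TM=T^{1,0}M\setminus\{0\}$, let $G=F^2$, and
let $SM=\{F=1\}$. We write $\partial_\mu=\partial/\partial z^\mu$,
$\vd_\alpha=\partial/\partial v^\alpha$, $G_\alpha=\vd_\alpha G$,
$G_{;\mu}=\partial_\mu G$, and so on. Thus $G(z,tv)=|t|^2G(z,v)$, and
$(G_{\alpha\bar\beta})$ is a Hermitian metric on the pull-back of $T^{1,0}M$ to $\TM$.
The Chern--Finsler connection \cite{AP} is described by
\begin{gather*}
\Gamma^\alpha_\mu=G^{\bar\beta\alpha}G_{\bar\beta;\mu},\qquad
\delta_\mu=\partial_\mu-\Gamma^\alpha_\mu\vd_\alpha,\qquad
\psi^\alpha=dv^\alpha+\Gamma^\alpha_\mu dz^\mu,\\
\Gamma^\alpha=\Gamma^\alpha_\mu v^\mu,\qquad \chi=v^\mu\delta_\mu,\qquad
\iota=v^\alpha\vd_\alpha .
\end{gather*}
By construction $\delta_\mu G_{\bar\beta}=0$, whence $\delta_\mu G=0$ and
$[\delta_\mu,\delta_\nu]=0$. If we set
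\[
A^\alpha_\beta=\vd_\beta\Gamma^\alpha-\Gamma^\alpha_\beta,\qquad
B^\alpha_{\bar\beta}=\vd_{\bar\beta}\Gamma^\alpha,\qquad
R^\alpha=-\bar\chi\,\Gamma^\alpha,
\]
then
\begin{equation}\label{comm}
[\vd_\beta,\chi]=\delta_\beta-A^\alpha_\beta\vd_\alpha,\qquad
[\vd_{\bar\beta},\chi]=-B^\alpha_{\bar\beta}\vd_\alpha,\qquad
[\bar\chi,\chi]=R^\alpha\vd_\alpha-\overline{R^\alpha}\vd_{\bar\alpha}.
\end{equation}
Moreover,
\begin{equation}\label{ddbar}
\partial\bar\partial G=G_{\alpha\bar\beta}\,\psi^\alpha\wedge\bar\psi^\beta
-\Psi_{\mu\bar\nu}\,dz^\mu\wedge d\bar z^\nu,\qquad
\Psi_{\mu\bar\nu}=-\delta_{\bar\nu}G_{;\mu}=-G_\alpha\,\delta_{\bar\nu}\Gamma^\alpha_\mu,
\end{equation}
and $\Psi$ is Hermitian. From $G_{\bar\beta;\mu}=G_{\alpha\bar\beta}\Gamma^\alpha_\mu$
and $\vd_{\bar\beta}(\delta_{\bar\nu}G_\alpha)=0$ one gets
\begin{equation}\label{dPsi}
\vd_{\bar\beta}\Psi_{\mu\bar\nu}=-G_{\alpha\bar\beta}\,\delta_{\bar\nu}\Gamma^\alpha_\mu .
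\end{equation}
The \emph{holomorphic curvature} is
$K_F=2G_\alpha R^\alpha/G^2=2\Psi_{\mu\bar\nu}v^\mu\bar v^\nu/G^2$. The metric is
\emph{geodetically torsion-free} if
\begin{equation}\label{wK}
\chi G_\alpha=G_{;\alpha},
\end{equation}
and the curvature equation of Theorem \ref{spiro} is
\begin{equation}\label{E}
R^\alpha=cGv^\alpha .
\end{equation}

The covariant derivatives of a section $s$ of the pull-back of $T^{1,0}M$ along
$\chi$ and $\bar\chi$ are $Ds=\chi s+As$ and $\bar Ds=\bar\chi s$. They preserve the
Hermitian metric, since $\vd_\alpha(\chi G_{\bar\beta})=0$ reads
$\chi G_{\alpha\bar\beta}=A^\gamma_\alpha G_{\gamma\bar\beta}$. We extend them to all
tensors, and we write tensors as matrices in a unitary frame. Let $\Pi$ be the
orthogonal projection onto $\C v$, and put
\[
h=(G_{\alpha\beta}),\qquad Q=1-\bar hh .
\]
The matrix $h$ is symmetric and $hv=0$. So at each point of $SM$ there is a unitary
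frame $e_0=v,e_1,\dots,e_m$ in which
$h=\operatorname{diag}(0,\lambda_1,\dots,\lambda_m)$ with $\lambda_j\ge0$. We call it
\emph{adapted}. The metric is Hermitian if and only if $h\equiv0$, and then
\eqref{wK} is the K\"ahler condition.

The real Hessian of $G$ along a fibre is $a\mapsto2|a|^2+2\re h(a,a)$. Hence
\[
\hat U=\{Q>0\}\subset\TM,\qquad U=\hat U\cap SM
\]
are the sets of \emph{strongly convex directions}. They meet every fibre: consider
a minimum point of the ratio of $F$ to a Hermitian norm.

The \emph{Liouville measure} on $SM$ is
$\mu=|\vartheta\wedge(d\vartheta)^{2n-1}|$, where $\vartheta=\re(G_\alpha dz^\alpha)$.

\subsection{First properties of geodetically torsion-free metrics}
From now on we assume \eqref{wK}. Several identities in Lemmas \ref{first} and
\ref{structure} are found, in other forms, in \cite{AP1,Sp,Ge,LLQ}. In particular,
the symmetry of $\delta_\alpha G_\beta$ is due to Ge \cite{Ge}. We include the
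proofs, which are short.

\begin{lemma}\label{first}
The matrix $B$ is symmetric, and
\[
D\bar h=B,\qquad A^\alpha_\beta-\Gamma^\alpha_\beta=(Bh)^\alpha_\beta,\qquad
Dh=-hBh,\qquad \delta_\alpha G_\beta=\delta_\beta G_\alpha .
\]
The set $U$ is invariant under the flow of $\chi+\bar\chi$.
\end{lemma}

\begin{proof}
We use \eqref{comm}. Applying $\vd_{\bar\alpha}$ to $\chi G_{\bar\beta}=0$ gives
$D\bar h=B$, so $B$ is symmetric. Applying $\vd_{\bar\beta}$ to \eqref{wK} gives
$G_{\gamma\bar\beta}(A^\gamma_\alpha-\Gamma^\gamma_\alpha)
=B^\gamma_{\bar\beta}G_{\gamma\alpha}$, which is the second identity. Applying
$\vd_\beta$ to \eqref{wK}, and writing
$G_{\beta;\alpha}=\delta_\alpha G_\beta+\Gamma^\gamma_\alpha G_{\gamma\beta}$, we find
\[
(Dh+hBh)_{\alpha\beta}=\delta_\alpha G_\beta-\delta_\beta G_\alpha .
\]
One side is symmetric and the other is skew, so both vanish. It follows that
$DQ=-QBh$ and $\chi\det Q=-\tr(Bh)\det Q$. Thus $\det Q$ cannot reach $0$ along a
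trajectory starting in $U$.
\end{proof}

\begin{lemma}\label{symmetry}
If $K_F\equiv2c$, then \eqref{E} holds wherever no $\lambda_j$ equals $2$. In
particular it holds on $\hat U$, and it holds everywhere if $F$ is convex or real
analytic.
\end{lemma}

\begin{proof}
Apply $[\bar\chi,\chi]$ to $G_\mu$. Since $\bar\chi G_\mu=0$, equations \eqref{wK} and
\eqref{ddbar} give
\begin{equation}\label{Psiv}
\Psi_{\mu\bar\nu}\bar v^\nu=G_{\mu\bar\alpha}\overline{R^\alpha}-G_{\mu\alpha}R^\alpha .
\end{equation}
Now apply $\vd_\beta$ to $\Psi_{\mu\bar\nu}v^\mu\bar v^\nu=cG^2$. By \eqref{Psiv} and
the conjugate of \eqref{dPsi},
\[
2G_{\beta\bar\alpha}\overline{R^\alpha}-G_{\beta\alpha}R^\alpha=2cGG_\beta .
\]
So $Y=R-cGv$ satisfies $hY=2\bar Y$, and therefore $\bar hhY=4Y$.
\end{proof}

\subsection{The structure equations along the complex geodesics}

\begin{lemma}\label{structure}
On an open subset of $\TM$ where \eqref{E} holds,
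\begin{gather}
\bar DB=cG\bar h,\qquad \bar\chi(Bh)=cG\bar hh+B\bar B,\label{s1}\\
\Psi=\tfrac c2G(Q+\Pi),\qquad \bar\chi A=B\bar B-\tfrac c2G(Q+\Pi).\label{s2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{Psiv} we have $\Psi_{\mu\bar\nu}\bar v^\nu=cGG_\mu$ and, by conjugation,
$\Psi_{\mu\bar\nu}v^\mu=cGG_{\bar\nu}$. Applying $\vd_{\bar\beta}$ to both and using
\eqref{dPsi}, we get
\begin{equation}\label{s3}
\Psi=cG(1+\Pi)+(\bar\chi\Gamma^\alpha_\mu),\qquad
-G_{\alpha\bar\beta}\,\delta_{\bar\nu}\Gamma^\alpha
=c(G_{\bar\beta}G_{\bar\nu}+GG_{\bar\beta\bar\nu}).
\end{equation}
Applying $\vd_{\bar\nu}$ to \eqref{E} gives
$-\delta_{\bar\nu}\Gamma^\alpha-(\bar DB)^\alpha_{\bar\nu}=cG_{\bar\nu}v^\alpha$.
Comparison with \eqref{s3} yields $\bar DB=cG\bar h$. Since $\bar Dh=\bar B$, this
proves \eqref{s1}.

Finally apply $\vd_\beta$ to \eqref{E}. As
$\vd_\beta\Gamma^\alpha=2\Gamma^\alpha_\beta+(Bh)^\alpha_\beta$, the result is
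\[
-2(\bar\chi\Gamma^\alpha_\beta)-\bar\chi(Bh)+B\bar B=cG(1+\Pi).
\]
Hence $(\bar\chi\Gamma^\alpha_\beta)=-\frac c2G(1+\Pi+\bar hh)$, and \eqref{s2} follows.
\end{proof}

Suppose now that $F$ is complete and $K_F\equiv2c$. The real vector fields
\[
X_0=i(\iota-\bar\iota),\qquad X_1=\chi+\bar\chi,\qquad X_2=i(\chi-\bar\chi)
\]
are complete on $SM$. Indeed, $X_0$ generates the rotations $v\mapsto e^{it}v$, the
trajectories of $X_1$ project to curves of unit speed, and $X_2$ is conjugate to
$X_1$ by a rotation. By Lemma \ref{first} their flows preserve $U$. By Lemma
\ref{symmetry}, on $U$ we have
\[
[X_0,X_1]=X_2,\qquad [X_2,X_0]=X_1,\qquad [X_1,X_2]=2cX_0 .
\]
A finite dimensional Lie algebra generated by complete vector fields integrates to
a right action of the corresponding simply connected group \cite{Pa}. So a group
$\cG$ acts on $U$, with $\cG=SU_2$ if $c>0$ and $\cG=\widetilde{SL}_2(\R)$ if $c<0$.

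\section{The manifolds of non-negative curvature}

\subsection{Proof of Theorem \ref{main} (1)}
By \eqref{s1}, on $U$ we have
\[
\bar\chi\tr(Bh)=c|h|^2+|B|^2 .
\]
The left hand side has zero Haar integral over each orbit of $SU_2$. Hence $h=0$ on
$U$. Thus $U=\{h=0\}\cap SM$ is non-empty, open and closed, so it is all of $SM$.
Therefore $F$ comes from a complete K\"ahler metric of holomorphic sectional
curvature $2c$, and the universal cover is the Fubini--Study $\C P^n$
\cite[Ch.~IX, \S7]{KN}. Every automorphism of $\C P^n$ has a fixed point, so the
covering is trivial.\qed

\subsection{Proof of Theorem \ref{main} (2)}
Let $\mathcal O=\TM$ if $M$ is an E-manifold, and let $\mathcal O=\hat U$ otherwise. The
commuting fields $X_1,X_2$ define an action of $\C$ on $\mathcal O$, and
$\partial/\partial\zeta=\chi$ along each orbit. By Lemma \ref{structure},
$\bar DB=0$ and $[\bar D,D]=B\bar B$ on vectors. Hence $\bar DDB=2B\bar BB$, and where
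$B\ne0$ the Cauchy--Schwarz inequality gives
\[
\bar\chi\chi\log|B|^2\ \ge\ \frac{2\tr (B\bar BB\bar B)}{|B|^2}\ \ge\ \frac2n|B|^2 .
\]
By the Ahlfors--Schwarz lemma, $\C$ carries no non-zero pseudometric with curvature
bounded above by a negative constant. So $B=0$ on $\mathcal O$, that is,
$\Gamma^\alpha$ is holomorphic in $v$. Now $R^\alpha=0$ reads
$\bar v^\nu\partial_{\bar\nu}\Gamma^\alpha=0$. Differentiating in $\bar v$, we see that
$\Gamma^\alpha$ is holomorphic in $z$ too. By Lemma \ref{first},
\begin{equation}\label{half}
\Gamma^\alpha_\mu=\tfrac12\vd_\mu\Gamma^\alpha\qquad\text{on }\mathcal O .
\end{equation}

\emph{Suppose that $M$ is an E-manifold.} Then $\Gamma^\alpha$ is holomorphic and
homogeneous of degree $2$ in $v\in\C^n\setminus\{0\}$, so it is a quadratic
polynomial. Thus $\Gamma^\alpha_\mu$ is a holomorphic torsion-free linear connection
which preserves $F$. It is flat because $[\delta_\mu,\delta_\nu]=0$, and complete
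because $X_1$ is complete. So the universal cover is the affine space $\C^n$, and
$F$ is translation invariant.

\emph{Suppose that $M$ is compact.} On $\hat U$ the field $\bar\chi$ commutes with
the $\vd_\beta$, so $\bar DG_{\alpha\beta\gamma}=0$. Along a $\C$-orbit in $U$, the
tensor $G_{\alpha\beta\gamma}$ is then a bounded holomorphic section of a flat
unitary bundle. By Liouville's theorem $DG_{\alpha\beta\gamma}=0$. On the other
hand, apply $\vd_\alpha\vd_\beta\vd_\gamma$ to $\delta_\mu G=0$ and contract with
$v^\mu$. By \eqref{half} and homogeneity,
\[
DG_{\alpha\beta\gamma}=-\tfrac12G_\sigma\,\vd_\alpha\vd_\beta\vd_\gamma\Gamma^\sigma .
\]
So the right hand side vanishes, and differentiating it in $\bar v$ gives
$\vd_\alpha\vd_\beta\vd_\gamma\Gamma^\sigma=0$. As above, near each point of $\hat U$
there are then holomorphic coordinates $z$ in which $G$ does not depend on $z$.

Consequently the horizontal distribution is integrable on $U$, and the
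$\lambda_j$ are constant on its leaves. Horizontal lifts of paths exist in $SM$,
whose fibres are compact, and they cannot leave $U$. So a leaf in $U$ is a covering
space of $M$. On it $G_{\alpha\bar\beta}$ is a flat K\"ahler metric, which by
compactness is uniformly equivalent to $F$. Hence the universal cover is $\C^n$,
with $F(z,v)\le\text{const}\cdot|v|$.

By \eqref{ddbar} and $K_F=0$, the function $\zeta\mapsto\log G(z+\zeta v,v)$ is
subharmonic for every $(z,v)$. It is bounded above, hence constant. So
$G_{;\mu}v^\mu=0$ everywhere. Applying $\vd_{\bar\beta}$ gives $\Gamma^\alpha=0$.
Applying $\vd_\alpha$ then gives $G_{;\alpha}=-\chi G_\alpha$, and \eqref{wK} implies
$G_{;\alpha}=0$.\qed

\section{The hypersymplectic structure in negative curvature}

In this section $(M,F)$ is as in Theorem \ref{main} (3). We rescale $F$ so that
$c=-2$.

\subsection{The dual complex structure}
Put $p_\alpha=G_\alpha$. Then
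\[
dp_\alpha=(\delta_\mu G_\alpha)\,dz^\mu+\pi_\alpha,\qquad
\pi_\alpha=G_{\alpha\bar\beta}\bar\psi^\beta+G_{\alpha\beta}\psi^\beta .
\]
In an adapted frame, $\pi_0=\bar\psi^0$ and $\pi_j=\bar\psi^j+\lambda_j\psi^j$. So the
Legendre map $(z,v)\mapsto(z,p)$ is a local diffeomorphism from $\hat U$ to the
holomorphic cotangent bundle. Let $I$ be the complex structure on $\hat U$ which
makes it holomorphic, and let $\cT$ be the $(1,0)$-tangent bundle of $(\hat U,I)$.
The identity $p_\alpha v^\alpha=G$ gives
$\bar\partial G=v^\alpha dp_\alpha-G_{;\alpha}dz^\alpha$. Therefore
\begin{equation}\label{dI}
\partial_IG=\bar\partial G=v^\alpha dp_\alpha-G_{;\alpha}dz^\alpha,\qquad
\partial_I\bar\partial_IF=-\partial\bar\partial F .
\end{equation}
On $\cT$ we consider the holomorphic symplectic form and the Hermitian form
\[
\Omega=dp_\alpha\wedge dz^\alpha,\qquad k(X,Y)=2\,\partial_I\bar\partial_IF(X,\bar Y).
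\]
The map $v\mapsto tv$, $t\in\C^*$, is $I$-holomorphic. It multiplies $p$ and $\Omega$
by $\bar t$, and $k$ by $|t|$.

Let $L=\ker dz\subset\cT$ be the vertical bundle. It is holomorphic, integrable and
Lagrangian, and it contains the holomorphic Euler field
$\xi=p_\alpha\,\partial/\partial p_\alpha=\bar\iota$. The field $\chi$ annihilates
$\bar z$ and $\bar p$, so it is a section of $\cT$. By \eqref{wK} and \eqref{dI},
\begin{equation}\label{ham}
\Omega(X,\chi)=XG\qquad(X\in\cT).
\end{equation}

\begin{proposition}\label{hyper}
The form $k$ is a pseudo-K\"ahler metric, positive definite on $L$. Let $\nabla$ be
its Levi-Civita connection, and define an antilinear map $\sigma:\cT\to\cT$ by
$k(X,Y)=\Omega(X,\sigma Y)$. Then $\sigma^2=1$, the bundle $\sigma L=L^\perp$ is
negative definite, and $\sigma$ and $\Omega$ are parallel. Moreover,
$\eta:=\sigma\xi=\chi/(2F)$, and for $X\in\cT$
\begin{equation}\label{euler}
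\nabla_X\xi=\tfrac12X,\qquad\nabla_{\bar X}\xi=0,\qquad
\nabla_X\eta=0,\qquad\nabla_{\bar X}\eta=\tfrac12\sigma X .
\end{equation}
\end{proposition}

\begin{proof}
By homogeneity, we may check the algebraic claims at a point of $U$, in an adapted
frame. Put $q_0=2$ and $q_j=1-\lambda_j^2$. By \eqref{s2},
$\Psi=-\operatorname{diag}(q_\alpha)$. We also have
$2\partial\bar\partial F=\partial\bar\partial G-\frac12\psi^0\wedge\bar\psi^0$ and
$\pi_j\wedge\bar\pi_j=-q_j\psi^j\wedge\bar\psi^j$. So \eqref{ddbar}, \eqref{dI} and the
symmetry of $\delta_\mu G_\alpha$ give
\begin{equation}\label{normal}
k=\sum_\alpha\big(q_\alpha^{-1}|\pi_\alpha|^2-q_\alpha|dz^\alpha|^2\big),\qquad
\Omega=\sum_\alpha\pi_\alpha\wedge dz^\alpha .
\end{equation}
Let $P_\alpha=\partial/\partial p_\alpha$ and $Z_\alpha$ form the basis of $\cT$ dual to
$\pi_\alpha,dz^\alpha$. Then $\sigma P_\alpha=Z_\alpha/q_\alpha$ and
$\sigma Z_\alpha=q_\alpha P_\alpha$. This proves the algebraic claims. It also shows that
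$\Omega(\sigma X,\sigma Y)=-\overline{\Omega(X,Y)}$.

Since $\Omega$ is holomorphic, $\nabla_{\bar X}\Omega=0$. Differentiating the
definition of $\sigma$ along $\bar X$ gives
$\nabla_{\bar X}(\sigma Y)=\sigma\nabla_XY$. As $\sigma^2=1$, also
$\nabla_X(\sigma Y)=\sigma\nabla_{\bar X}Y$. So $\sigma$ is parallel, and hence so
is $\Omega$.

From $\xi F=F/2$ we get $k(X,\xi)=XF$. With \eqref{ham} this gives
$\sigma\xi=\chi/(2F)$. For holomorphic $Y$ it gives
$k(\nabla_X\xi,Y)=X\bar YF=\frac12k(X,Y)$. This is the first formula in
\eqref{euler}. The second holds because $\xi$ is holomorphic, and the other two
follow by applying $\sigma$.
\end{proof}

Let $\cR$ be the curvature of $\nabla$, and define
\[
W(X,Y,Z,V)=\Omega\big(\cR(X,\overline{\sigma Y})Z,V\big),\qquad X,Y,Z,V\in\cT .
\]
By the K\"ahler identities, $W$ is symmetric in $X,Z$ and in $Y,V$. Since $\Omega$ is
parallel, it is symmetric in $Z,V$. Thus $W$ is a symmetric quartic form. Since
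$\sigma$ is parallel,
$W(\sigma X,\sigma Y,\sigma Z,\sigma V)=\overline{W(X,Y,Z,V)}$.

By \eqref{euler}, $\cR(\cdot,\cdot)\xi=\cR(\cdot,\cdot)\eta=0$. So $\cR$ vanishes as
soon as one argument is $\xi$, $\eta$, $\bar\xi$ or $\bar\eta$. The second Bianchi
identity now gives
\[
(\nabla_\eta\cR)(X,\bar Y)=(\nabla_X\cR)(\eta,\bar Y)=-\cR(\nabla_X\eta,\bar Y)=0,
\]
and therefore
\begin{equation}\label{Wflat}
\nabla_\chi W=\nabla_{\bar\chi}W=0 .
\end{equation}

\subsection{The tensors which are parallel along the complex geodesics}
We now work over $U$. Let $\varepsilon$ be the endomorphism of $\cT$ equal to $1$ on
$L$ and to $-1$ on $\sigma L$. Norms and adjoints will refer to the positive
definite metric $\langle X,Y\rangle=k(X,\varepsilon Y)$. Endomorphisms act on tensors
as derivations, and we identify $\cT^*$ with $\cT$ by means of $\Omega$. The
components of a tensor in the eigenspaces of $\varepsilon$ are its \emph{pure
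components}.

Let $\nabla^0$ be the part of $\nabla$ which preserves $L\oplus\sigma L$. It is
unitary for $\langle\,,\rangle$. As $L$ is holomorphic, $\nabla_{\bar\chi}$ preserves
$L$ and $\nabla_\chi$ preserves $\sigma L$. Since $\nabla k=0$, it follows that
\[
\nabla_\chi=\nabla^0_\chi+\phi,\qquad\nabla_{\bar\chi}=\nabla^0_{\bar\chi}+\phi^*,
\]
where $\phi$ maps $L$ to $\sigma L$ and vanishes on $\sigma L$.

\begin{lemma}\label{higgs}
We have $[\nabla^0_{\bar\chi},\phi]=0$. In an adapted frame,
\[
\phi=\phi_0+\sum_j\lambda_j\phi_j,
\]
where $\phi_\alpha$ sends $P_\alpha$ to $\sigma P_\alpha$ and annihilates the other
vectors of the basis $P_\beta,\sigma P_\beta$. In particular $\|\phi\|\le1$.
\end{lemma}

\begin{proof}
Since $\cR(\bar\chi,\chi)=0$, we have
$[\nabla_{\bar\chi},\nabla_\chi]=2\nabla_{\xi-\bar\xi}$. This operator preserves $L$,
because $\nabla_\xi Y=[\xi,Y]+\frac12Y$. Its component from $L$ to $\sigma L$ is
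$[\nabla^0_{\bar\chi},\phi]$, which therefore vanishes.

Next, $P_0=\xi$ and $\nabla_\chi\xi=\eta$. Let $Y$ be a section of $L$ equal to $P_j$
at the given point. There $YF=0$, so $\nabla_Y\chi=0$ by \eqref{euler}. Hence
\[
dz^\alpha(\nabla_\chi Y)=dz^\alpha([\chi,Y])=-Yv^\alpha=-\psi^\alpha(P_j).
\]
As $\psi^0=\bar\pi_0$ and $\psi^j=(\bar\pi_j-\lambda_j\pi_j)/q_j$, we conclude that
$\phi P_j=\lambda_jZ_j/q_j=\lambda_j\sigma P_j$. Finally, the basis
$P_\alpha,\sigma P_\alpha$ is orthogonal and $|P_\alpha|=|\sigma P_\alpha|$.
\end{proof}

The next lemma is the only place where the finiteness of the volume is used.

\begin{lemma}\label{fixed}
Let $s$ be a smooth section of $\cT^{\otimes l}$ over $U$ with
$\nabla_\chi s=\nabla_{\bar\chi}s=0$. Then $\phi s=\phi^*s=0$, and each pure
component of $s$ is annihilated by $\nabla_\chi$ and $\nabla_{\bar\chi}$.
\end{lemma}

\begin{proof}
We have $\nabla^0_\chi s=-\phi s$ and $\nabla^0_{\bar\chi}s=-\phi^*s$. Put
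$e=|\phi s|^2+|\phi^*s|^2$. By Lemma \ref{higgs},
\[
\chi|s|^2=-2\langle\phi s,s\rangle,\qquad\bar\chi\chi|s|^2=2e .
\]
Also $|\langle\phi s,s\rangle|^2\le|s|^2|\phi s||\phi^*s|\le\frac12e|s|^2$. Hence the
function $u=\chi\log(1+|s|^2)$ satisfies
\[
|u|\le2l,\qquad\bar\chi u\ge\frac{2e}{(1+|s|^2)^2}\ge0 .
\]

The finite measure $\mu|_U$ is $\cG$-invariant. Indeed, up to a constant it is the
quotient of $(\re\Omega)^{2n}$ by $dG$. The form $(\re\Omega)^{2n}$ is preserved by
$X_1$, by \eqref{ham}. It is preserved by $X_0$ because it is a constant multiple of
$\Omega^n\wedge\bar\Omega^n$.

Choose $0\le\rho\in C_c^\infty(\cG)$ with Haar integral $1$, and regard $\bar\chi$
also as a left invariant complex vector field on the unimodular group $\cG$. For
$y\in U$,
\[
\int_\cG\rho(g)\,(\bar\chi u)(yg)\,dg=-\int_\cG(\bar\chi\rho)(g)\,u(yg)\,dg .
\]
We integrate in $y$, using Tonelli's theorem on the left and Fubini's on the right:
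\[
\int_U\bar\chi u\,d\mu=-\int_Uu\,d\mu\int_\cG\bar\chi\rho\,dg=0 .
\]
Thus $e=0$. So $s$ is annihilated by each of
$\phi,\phi^*,\nabla^0_\chi,\nabla^0_{\bar\chi}$. These operators are homogeneous for
the grading by $\varepsilon$, so they annihilate the pure components too.
\end{proof}

Let $E=\{\xi,\eta\}^\perp$ and $L_0=L\cap E$, so that $E=L_0\oplus\sigma L_0$. Since
$k(X,\xi)=XF$, the complexified tangent bundle of $U$ is spanned by $E$, $\bar E$,
$\chi$, $\bar\chi$ and $[\bar\chi,\chi]$. Let $\nabla^E$ be the orthogonal projection
of $\nabla$ onto $E$. It preserves $k$, $\sigma$ and $\Omega$. By \eqref{euler}, the
splitting $\cT=E\oplus E^\perp$ is parallel along $\chi$ and $\bar\chi$.

\begin{lemma}\label{parallel}
A smooth section $s$ of $E^{\otimes l}$ over $U$ with
$\nabla_\chi s=\nabla_{\bar\chi}s=0$ satisfies $\nabla^Es=0$.
\end{lemma}

\begin{proof}
Define sections $a,b$ of $E^*\otimes E^{\otimes l}$ by $a(X)=\nabla^E_Xs$ and
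$b(X)=\nabla^E_{\overline{\sigma X}}s$. We have to show that $a=b=0$.

Let $T$ be $\eta$ or $\bar\eta$, and let $Y$ be a section of $E\oplus\bar E$. Since
$\cR(T,Y)=0$, $\nabla_Ts=0$ and $\nabla$ is torsion-free,
\[
\nabla_T\nabla_Ys-\nabla_{\nabla_TY}s=-\nabla_{\nabla_YT}s .
\]
We project onto $E^{\otimes l}$ and use \eqref{euler}. This gives
\[
\nabla_\eta a=0,\qquad\nabla_{\bar\eta}a=-\tfrac12b,\qquad
\nabla_\eta b=-\tfrac12a,\qquad\nabla_{\bar\eta}b=0 .
\]
By \eqref{euler} again, $t=a\otimes\xi+b\otimes\eta$ is annihilated by $\nabla_\eta$ and
$\nabla_{\bar\eta}$. Lemma \ref{fixed} shows that, at each point, $t$ is annihilated
by the Lie algebra generated by $\phi$ and $\phi^*$.

Now $\operatorname{ad}[\phi,\phi^*]$ multiplies $\phi_0$ by $2$ and $\phi_j$ by
$2\lambda_j^2<2$. So this Lie algebra contains $\phi_0$, and likewise $\phi_0^*$.
Hence $0=\phi_0t=a\otimes\eta$ and $0=\phi_0^*t=b\otimes\xi$.
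\end{proof}

\begin{proposition}\label{type}
We have $\nabla^EW=0$ and $\varepsilon\cdot W=0$. In particular, $W$ vanishes if three
of its arguments lie in $L$, and $|W|$ is locally constant on $U$.
\end{proposition}

\begin{proof}
We may view $W$ as a section of $E^{\otimes4}$. By \eqref{Wflat} and Lemmas
\ref{fixed} and \ref{parallel}, all its pure components are $\nabla^E$-parallel. At a
given point, let $\g\subset\mathfrak{sp}(E,\Omega)$ be the Lie algebra which
annihilates all of them. The curvature $\cR^E$ of $\nabla^E$ takes values in $\g$.

For sections $X,Y,Z$ of $E$, formula \eqref{euler} and $\Omega(\xi,\eta)=\frac12$ give
\[
\nabla_XZ=\nabla^E_XZ+\Omega(Z,X)\eta,\qquad
\nabla_{\overline{\sigma Y}}Z=\nabla^E_{\overline{\sigma Y}}Z-\Omega(Z,Y)\xi .
\]
Therefore the tensor $W'(X,Y,Z,V)=\Omega(\cR^E(X,\overline{\sigma Y})Z,V)$ equals
\[
W(X,Y,Z,V)+\tfrac12\Omega(Z,Y)\Omega(X,V)+\tfrac12\Omega(Z,X)\Omega(Y,V).
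\]
It is symmetric under the exchange of $(X,Y)$ with $(Z,V)$. Identifying
$\mathfrak{sp}(E,\Omega)$ with $S^2E^*$, we conclude that $W'\in\g\otimes\g$. Also
$\g\cdot W'=0$.

The element $\varepsilon\in\mathfrak{sp}(E,\Omega)$ normalizes $\g$, since the pure
components are its eigenvectors. Furthermore, $\g$ is closed under adjoints. Indeed,
$N^*=-\varepsilon\sigma N\sigma\varepsilon$ for $N\in\mathfrak{sp}(E,\Omega)$, and the
transformations $\sigma$ and $\varepsilon$ permute the pure components of $W$ up to
sign.

Write $\varepsilon=\varepsilon_1+\varepsilon_2$, with $\varepsilon_1\in\g$ and
$\varepsilon_2$ orthogonal to $\g$ for the product $\tr(N_1N_2^*)$. Then
$[\varepsilon_2,\g]\subset\g\cap\g^\perp=0$, so $\varepsilon_2$ annihilates $\g\otimes\g$.
Hence $\varepsilon\cdot W'=0$, and so $\varepsilon\cdot W=0$. This means that $W$ is of
type $(2,2)$ for $L_0\oplus\sigma L_0$. Consequently $|W|^2=k(W,W)$, which is locally
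constant.
\end{proof}

\subsection{The geometry of the fibres}\label{fibres}
Fix $x\in M$. Let $V=T^{1,0}_xM$, $P=\mathbb P(V)$ and $P^*=\mathbb P(V^*)$. The map
and the function
\[
\cL:P\to P^*,\quad[v]\mapsto[p],\qquad\qquad f=\det(G_{\alpha\bar\beta})\det Q
\]
are smooth on all of $P$; here we use a fixed basis of $V$. Let $P_+$ be a connected
component of the non-empty open set $\{Q>0\}\subset P$. It is also a component of
$\{f\neq0\}$. We give $P_+$ the complex structure $I$, so that $\cL|_{P_+}$ is a
local biholomorphism. The form $\partial_I\bar\partial_I\log F$ annihilates $\xi$ and
equals $k/(2F)$ on $L_0$. So it descends to a K\"ahler metric $\kappa$ on $P_+$.

For $X,Y,Z$ in $L$ and a $k$-unitary basis $Y_\alpha$ of $L$, put
\[
C(X,Y,Z)=\Omega(\nabla_XY,Z),\qquad
r(X,\bar X)=\sum_\alpha W(X,\sigma X,Y_\alpha,\sigma Y_\alpha).
\]
Thus $C$ is the second fundamental form of the fibre. The form $r$ is the trace of
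$\cR(X,\bar X)$ over $L$, and it descends to $P_+$.

\begin{proposition}\label{cubic}
The tensor $C$ defines a holomorphic section of
$\cL^*(S^3T^*P^*\otimes\mathcal O(1))$ over $P_+$. There is a constant $K$ with
$-K\kappa\le r\le K\kappa$ on $P_+$, and
\begin{equation}\label{ricci}
(\partial_I\bar\partial_I\log f+n\kappa)(X,\bar X)
=r(X,\bar X)+\sum_{\alpha,\beta}|C(X,Y_\alpha,Y_\beta)|^2 .
\end{equation}
\end{proposition}

\begin{proof}
As $L$ is integrable and Lagrangian, $C$ is a symmetric tensor. By \eqref{euler} it
annihilates $\xi$, and it is homogeneous of degree one in $p$. If $X,Y,Z,T$ are
holomorphic vector fields on the fibre, then by Proposition \ref{type}
\[
\bar T\,C(X,Y,Z)=-\Omega(\cR(X,\bar T)Y,Z)=-W(X,\sigma T,Y,Z)=0 .
\]
This proves the first claim. The bound on $r$ holds because $|W|$ is constant on the
connected subset of $U$ lying over $P_+$.

By \eqref{normal} and homogeneity, the determinant of $k|_L$ in the holomorphic
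frame $\partial/\partial p_\alpha$ is $(2fF^n)^{-1}$. So the left hand side of
\eqref{ricci} is the Ricci form of the fibre. Then \eqref{ricci} is the trace of the
Gauss equation. The last term has a positive sign because the normal bundle
$\sigma L$ is negative definite.
\end{proof}

\section{The boundary of the set of strongly convex directions}

If $F$ is strongly convex, then $P_+=P$ and this section is not needed. In general
we use the following result, which concerns a single strongly pseudoconvex complex
Finsler norm $F$ on a vector space $V$. The notation is that of \S\ref{fibres}.

\begin{proposition}\label{boundary}
Suppose that $\partial_I\bar\partial_I\log f\ge-K\kappa$ on $P_+$ for some constant
$K$. Then $\Sigma=\cL(\partial P_+)$ is empty or is an analytic subset of $P^*$ of
codimension at least two, and $\cL$ maps $P_+$ biholomorphically onto
$P^*\setminus\Sigma$.
\end{proposition}

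\begin{proof}
Let $F(v)=1$ and $N=\ker p\subset V$. We identify $T_{[v]}P$ with $N$ and $T_{[p]}P^*$
with $N^*$. In an adapted frame, $d\cL(a)_j=\bar a^j+\lambda_ja^j$. Hence, at all
points of $P$:
\begin{enumerate}
\item[a)] the absolute value of the Jacobian of $\cL$ is comparable to $|f|$;
\item[b)] $\ker d\cL$ contains no complex line, and it is the annihilator of the
image of $d\cL$ for the real part of the pairing between $N$ and $N^*$.
\end{enumerate}
Volumes and distances refer to fixed smooth metrics on $P$ and $P^*$.

\smallskip
\emph{Step 1: $P_+\setminus\cL^{-1}(\Sigma)$ is a finite covering of
$P^*\setminus\Sigma$.}
Fix a Hermitian norm $|p|$ on $V^*$ and put
\[
u=\log f+K\log(F/|p|),\qquad\kappa_0=\partial\bar\partial\log|p| .
\]
Then $u-\log f$ is bounded and $\partial_I\bar\partial_Iu\ge-K\cL^*\kappa_0$. Also, $u$ is
bounded above, and the sets $\{u\ge\text{const}\}$ are compact in $P_+$.

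For $y\in P^*$ let $\nu(y)$ be the number of its preimages in $P_+$. For $d\ge1$ let
$\Phi_d(y)$ be the supremum of $u(v_1)+\dots+u(v_d)$ over all sets of $d$ distinct
preimages in $P_+$, with $\Phi_d(y)=-\infty$ if $\nu(y)<d$.

The function $\Phi_d$ is upper semicontinuous. Indeed, $d$-tuples whose sums are
bounded below stay in a compact subset of $P_+$, and their points cannot merge
because $\cL$ is locally injective there. For the same reason the supremum is
attained whenever it is finite. At such a point $\Phi_d$ is touched from below by a
sum of $d$ local branches of $u$. So, after adding a local potential of
$dK\kappa_0$, it satisfies the sub-mean value inequality on small discs.

Thus $\Phi_d$ is quasi-plurisubharmonic or identically $-\infty$. In particular
$\{\nu\ge d\}$ is empty or has full measure. Since $\cL$ is smooth on $P$, the
function $\nu$ is integrable. So it has a finite maximum, which we now call $d$. Put
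$\Phi=\Phi_d$. The set $\Sigma'=\{\nu<d\}=\{\Phi=-\infty\}$ is closed and has measure
zero.

If $y\notin\Sigma'$, then the $d$ local inverses of $\cL$ near $y$ account for all
preimages in $P_+$ of the nearby points. So $\cL|_{P_+}$ is a $d$-sheeted covering
near $y$, the function $\Phi$ is continuous at $y$, and $y\notin\Sigma$. If
$y\in\Sigma'$, take $y_i\notin\Sigma'$ tending to $y$. Then $\Phi(y_i)\to-\infty$, so
some preimages of the $y_i$ accumulate on $\partial P_+$. Hence $\Sigma'=\Sigma$.

\smallskip
\emph{Step 2: $\Sigma$ is analytic.}
Let $s=2m+2$. By a), and since $u$ is bounded above, for every open
$\mathcal B\subset P^*$
\[
\int_{\mathcal B}e^{-s\Phi}\ \ge\ \text{const}\int_{P_+\cap\cL^{-1}(\mathcal B)}f^{1-s} .
\]
The function $f$ is Lipschitz. So there is $\delta>0$ such that, for $v\in P_+$, the
ball of radius $\delta f(v)$ about $v$ lies in $P_+$, and $f\le2f(v)$ on it. The
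integral of $f^{1-s}$ over this ball is at least $\text{const}/f(v)$. Letting $v$ tend
to a point of $\partial P_+$, we see that $\int_{\mathcal B}e^{-s\Phi}=\infty$ whenever
$\mathcal B$ meets $\Sigma$. So $\Sigma$ is exactly the set of points near which
$e^{-s\Phi}$ is not integrable. It is analytic by Theorem \ref{bombieri}.

\smallskip
\emph{Step 3: $\Sigma$ has no component of codimension one.}
Suppose it has one. Choose a coordinate polydisc $\mathcal B\subset P^*$, with
coordinates $(w,t)\in\C\times\C^{m-1}$, in which $\Sigma=\{w=0\}$. We regard $w$ and
$t$ also as smooth maps on $\cL^{-1}(\mathcal B)$. By b), the image of $d\cL$ never
lies in a complex hyperplane. So $dw\neq0$ everywhere.

By Sard's theorem we can choose a common regular value $t_0$ for the restrictions
of $t$ to the four manifolds
\begin{gather*}
\cL^{-1}(\mathcal B),\qquad\{w=0,\ \operatorname{rank}_\R dw=2\},\\
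\{\re w=0,\ d\re w\ne0\},\qquad\{\im w=0,\ d\im w\neq0\}.
\end{gather*}
(For $m=1$ there is no $t$, and no choice is needed.) Then $S=\{t=t_0\}$ is a smooth
real surface in $P$. Put $y_0=(0,t_0)$. The set
\[
Z=\partial P_+\cap S=\partial P_+\cap\cL^{-1}(y_0)
\]
is compact and non-empty. We show that it is a one-dimensional manifold.

Let $v_0\in Z$. As $d\cL$ is singular at $v_0$, the choice of $t_0$ forces $dw$ to
have rank one there. Let $x$ be one of $\re w$, $\im w$, with $dx\ne0$ at $v_0$. By
the choice of $t_0$, the map $(x,t)$ is a submersion at $v_0$. Thus $d\cL$ has rank
$2m-1$, and its image is the preimage under $dw$ of a real line. In particular the
image contains $T_{y_0}\Sigma$. By b),
\begin{equation}\label{line}
\ker d\cL_{v_0}\subset\ell,
\end{equation}
where $\ell\subset N$ is the complex line annihilating $T_{y_0}\Sigma$. Note that $N$
and $\ell$ depend only on $y_0$.

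Near $v_0$ we have $\partial P_+\subset\{x=0\}$. So one of the two local sides of the
hypersurface $\{x=0\}$ lies entirely in $P_+$. Choose a smooth arc $\gamma$ in $S$ with
$\gamma(0)=v_0$, such that $\gamma(\theta)\in P_+$ and $|x(\gamma(\theta))|=\theta$ for
small $\theta>0$.

We claim that $d(f|_S)\neq0$ at $v_0$. Otherwise
$f\le\text{const}\cdot\theta^2\le\text{const}\cdot|w|^2$ along $\gamma$. For a small
$\delta>0$, let $\mathcal A$ be the component of $P_+\cap S\cap\{0<|w|<\delta\}$ which
contains $\gamma(\theta)$ for small $\theta>0$. By Step 1, $\mathcal A$ is a punctured
disc with a coordinate $\tau$ such that $w=\tau^l$ for some $l\ge1$. On $\mathcal A$
the function $\log f$ differs by a bounded function from a subharmonic one. So Lemma
\ref{curve} gives $f\le\text{const}\cdot|w|^2$ on a whole punctured neighbourhood of
$\tau=0$. On the compact set $S\cap\{|w|\le\delta\}$ the Jacobian of $w|_S$ is
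comparable to $|f|$, because $t$ is a submersion there. Hence the area of
$\mathcal A$ is at least a constant times the integral of $|w|^{-2}$ over a punctured
disc, which is infinite. This is impossible, since $\mathcal A$ lies in a compact
subset of $S$. The claim follows.

Thus, near $v_0$, the set $\{f=0\}\cap S$ is a smooth curve. The side of it on which
$f>0$ is connected and contains $\gamma$, so it lies in $P_+$. Therefore this curve
coincides with $Z$ near $v_0$. We have shown that $Z$ is a compact one-dimensional
manifold without boundary. So it contains a circle $Z'$.

Write $y_0=[p^0]$, and identify $P\setminus\mathbb P(N)$ with the affine hyperplane
$\{p^0=1\}\subset V$. The points of $\cL^{-1}(y_0)$ are the critical points of $G$ on
this hyperplane. Since $\cL$ is constant on $Z'$, \eqref{line} shows that $Z'$ is a
smooth Jordan curve in a complex affine line parallel to $\ell$. On that line $G$ is
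strictly subharmonic, by strong pseudoconvexity, and its gradient vanishes along
$Z'$. This contradicts Green's formula on the domain bounded by $Z'$.

\smallskip
\emph{Step 4.} By Step 3, $P^*\setminus\Sigma$ is simply connected. Its covering
$P_+\setminus\cL^{-1}(\Sigma)$ is connected, being the complement of a proper analytic
subset of $P_+$. So $d=1$ and $\Sigma=\{\nu=0\}$.
\end{proof}

\section{The manifolds of negative curvature and finite volume}

\subsection{Proof of Theorem \ref{main} (3)}
Fix $x\in M$ and keep the notation of \S\ref{fibres}. By \eqref{ricci} and the bound
on $r$, Proposition \ref{boundary} applies. So we may identify $P_+$ with
$P^*\setminus\Sigma$.

By Hartogs' theorem, $C$ extends to a holomorphic section of
$S^3T^*P^*\otimes\mathcal O(1)$ over $P^*$. On each projective line, $T^*P^*$ splits as
$\mathcal O(-2)\oplus\mathcal O(-1)^{m-1}$. So on each line our bundle is a sum of
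negative line bundles, and $C=0$.

Now \eqref{ricci} gives $\partial_I\bar\partial_I\log f\le K\kappa$. So
$-\log f+K\log(F/|p|)$ becomes plurisubharmonic on $P^*\setminus\Sigma$ after adding a
local potential of $K\kappa_0$. Plurisubharmonic functions extend across analytic sets
of codimension at least two. Hence $-\log f$ is bounded above on $P_+$. Since $f=0$
on $\partial P_+$, this boundary is empty. Thus $P_+=P$, and $\kappa$ is a K\"ahler
metric on the whole of $P^*$.

In an affine chart of $P^*$ we have $\det(k|_L)=\text{const}\cdot F^n\det\kappa$. By
\eqref{ricci}, the Ricci form of $\kappa$ is therefore $r+n\kappa$. As $C=0$, the
bundle $L_0$ is $\nabla^E$-parallel along the unit sphere of $V$. So are $k$, $\sigma$
and $W$. Hence the trace of $r$ with respect to $\kappa$ is constant, and $\kappa$ has
constant scalar curvature. Its Ricci form is then harmonic. Since $b_2(P^*)=1$, the
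metric $\kappa$ is K\"ahler--Einstein.

Up to scale and automorphisms, the Fubini--Study metric is the only
K\"ahler--Einstein metric on $\C P^m$ \cite{BM}. Since $\kappa$ is cohomologous to
$\kappa_0$, we get $\kappa=\partial\bar\partial\log\|p\|$ for some Hermitian norm
$\|\cdot\|$ on $V^*$. The function $\log(F/\|p\|)$ is pluriharmonic on $P^*$, hence
constant. So we may assume that $G=\|p\|^2$. By \eqref{dI},
$v^\alpha=\partial G/\partial p_\alpha$. This is an antilinear isomorphism from $V^*$
to $V$, so $G$ is a Hermitian form in $v$.

As $x$ was arbitrary, $F$ is Hermitian, and it is K\"ahler by \eqref{wK}. It is
complete with constant negative holomorphic sectional curvature. So its universal
cover is the complex hyperbolic ball \cite[Ch.~IX, \S7]{KN}.\qed

\subsection{Proof of the corollaries}
A compact Finsler manifold is complete and has finite volume, which gives Corollary
\ref{compact}. The Kobayashi metric is preserved by holomorphic coverings. So a
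manifold covered by a Lempert manifold is a complete E-manifold with $c=-2$. Lempert
manifolds are simply connected, so Corollary \ref{lempert} follows from Theorem
\ref{main} (3).\qed

\appendix
\section{Two facts from potential theory}

We state here the two classical results used in \S5. For the first one see \cite{Bo}
and \cite[Ch.~VIII, \S7]{De}.

\begin{theorem}[H\"ormander--Bombieri]\label{bombieri}
If $\Phi\not\equiv-\infty$ is plurisubharmonic on a domain in $\C^m$, then the set of
points near which $e^{-\Phi}$ is not integrable is analytic.
\end{theorem}

The second expresses the fact that a curve is not thin at its endpoint.

\begin{lemma}\label{curve}
Let $u$ be subharmonic and bounded above on a punctured disc about $0\in\C$. If
$u\le a\log|\tau|+O(1)$ along a continuous curve tending to $0$, then
$u\le a\log|\tau|+O(1)$ near $0$.
\end{lemma}

\begin{proof}
We may assume $u\not\equiv-\infty$. Extend $u$ subharmonically, and let $\nu$ be its
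Riesz mass at $0$. Then $u-\nu\log|\tau|$ is bounded above near $0$, so it suffices to
show that $\nu\ge a$. Given $\epsilon>0$, near $0$ we can write
\[
u(\tau)=\nu\log|\tau|+\int\log|\tau-\zeta|\,d\rho(\zeta)+O(1),
\]
where $\rho$ is a positive measure of mass less than $\epsilon$. On the circle
$|\tau|=s$ we have $|\tau-\zeta|\ge|s-|\zeta||$. The mean of $\log|s-|\zeta||$ over
$s\in[\delta,2\delta]$ is at least $\log\delta-2$. So there are arbitrarily small
circles on which $u\ge(\nu+\epsilon)\log|\tau|-O(1)$. The curve meets all small
circles, and therefore $\nu+\epsilon\ge a$.
\end{proof}

\end{document}
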